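\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath, amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rz}{\R/\Z}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Geometric $K$-homology and mapping cones]{Geometric $K$-homology with coefficients in a mapping cone via one extension and one bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley's two geometric models for $K$-homology with coefficients in a mapping cone are identified with the corresponding Kasparov group by a single short argument. It uses one extension of $C^*$-algebras and one bordism. The six-term exact sequences and the isomorphism between the two models then follow formally.
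\end{abstract}
\maketitle

\section{Introduction}

Our aim is a short proof of the main theorem of \cite{Dee}, which extends the Baum--Douglas description of $K$-homology \cite{BD} to coefficients in a mapping cone. Fix a finite CW-complex $X$ and a unital $*$-homomorphism $\phi:B_1\to B_2$ between unital $C^*$-algebras, with mapping cone $C_\phi$. The motivating example is the inclusion of $\C$ in a ${\rm II}_1$-factor, which gives coefficients in $\rz$.

Deeley defines two groups. A cycle for $\bar K_*(X;\phi)$ is a closed $spin^c$-manifold $M$ over $X$ with a class in $K_0(C(M)\otimes C_\phi)$. A cycle for $K_*(X;\phi)$ is a compact $spin^c$-manifold over $X$ with a virtual $B_2$-module bundle that is reduced to $B_1$ along the boundary. His theorem \cite[Theorems 3.10, 3.11, 4.19 and 5.2]{Dee} has three parts:
\begin{enumerate}
\item the Dirac operator gives an isomorphism $\alpha:\bar K_*(X;\phi)\to KK^*(C(X),C_\phi)$;
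\item crossing with an interval gives an isomorphism $\mu_\phi:\bar K_*(X;\phi)\to K_{*+1}(X;\phi)$;
\item each model fits into a six-term exact sequence with the Baum--Douglas groups $K_*(X;B_1)$ and $K_*(X;B_2)$.
\end{enumerate}
All three are proved below, as Theorems \ref{thm:iso} and \ref{thm:seq}.

In \cite{Dee}, most of the work concerns the second model. Its equivalence relation is identified with normal bordism, following Raven \cite{Rav}, and exactness is then checked by cutting and pasting. Part (2) is deduced from the Five Lemma, using further bordisms and Walter's theorem for unital coefficients \cite{Wal}. Later, Deeley \cite{DeeMap} mapped the second model directly to $KK$-theory by embeddings in half-spaces. That map is shown to be bijective by comparing exact sequences, so the argument rests on part (3). For $X$ a point, Deeley and Goffeng \cite{DG} describe an isomorphism by higher Atiyah--Patodi--Singer theory.

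We prove bijectivity first and obtain exactness from it. There are two steps.
\begin{enumerate}
\item[(a)] The boundary map of an explicit extension turns the data on a manifold with boundary $W$ into a class in $K_1(C_0(\inte W)\otimes C_\phi)$. Pairing this class with the Dirac class of $\inte W$ gives an invariant $\lambda$, with no choices to be made.
\item[(b)] Over a closed $spin^c$-manifold $N$, one bordism brings any cycle to a standard cycle on $N$ (first model) or on $N\times[0,1]$ (second model). On standard cycles, the invariants are Poincar\'e duality.
\end{enumerate}
Normal bordism, the Five Lemma and Walter's theorem are not used. The non-equivariant case of the latter is part of Theorem \ref{thm:iso}. Even the group structures, and the fact that the maps in (2) and (3) are well defined, need no separate geometric argument.

Both steps have antecedents. Retracting a closed manifold onto $X$ and applying Poincar\'e duality is the strategy of Baum, Oyono-Oyono, Schick and Walter \cite{BOOSW}, which builds on Jakob \cite{Jak} and is used for part (1) in \cite{Dee}. The bordism in (b) is a variant of the Pontryagin--Thom type construction by which one usually compares a cycle with its push-forward. The use of half-spaces comes from \cite{DeeMap}. The closest relative of (a) is due to Kubota \cite{Kub}. For group $C^*$-algebras he constructs a relative Mishchenko class over the interior, with coefficients in the mapping cone, and pairs it with $K$-homology. What is added here is the extension, which produces a class of this kind naturally from any cycle or bordism, and the use of (b) for both models at once.

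The paper is arranged as follows. Section \ref{sec:K} contains the $K$-theory, including the extension. Section \ref{sec:models} recalls the models and maps them to $KK$-theory. Section \ref{sec:iso} contains the bordism and the main theorems, and Section \ref{sec:rz} treats coefficients in $\rz$. We take for granted Bott periodicity, the mapping cone sequence, the properties of the Dirac class stated in Section \ref{sec:dirac}, and basic differential topology, including straightening angles \cite{CF}. The symbol $\pm$ denotes a sign that depends only on conventions and on degrees and dimensions modulo two.

\section{Preliminaries on $K$-theory}\label{sec:K}

\subsection{$K$-theory classes for the two models}
A \emph{pair} $(Y,Z)$ is a second countable locally compact Hausdorff space with a closed subset. For a $\sigma$-unital $C^*$-algebra $A$, put $K^i(Y;A)=K_i(C_0(Y)\otimes A)$, and let
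$$d:K^i(Z;A)\to K^{i+1}(Y\setminus Z;A)$$
be the usual boundary map. We write $I=[0,1]$.

The mapping cone is the $\sigma$-unital algebra
$$C_\phi=\{(h,b)\in C_0([0,1),B_2)\oplus B_1 \mid h(0)=\phi(b)\}.$$
Let $e:C_\phi\to B_1$ be the projection. Let $\rho$ denote, in $K$-theory or $KK$-theory, the Bott isomorphism followed by the map induced by $C_0((0,1),B_2)\subseteq C_\phi$. The mapping cone sequence \cite[Section 19.4]{Bla} is the two-periodic exact sequence
\begin{multline}\label{eq:cone}
\cdots\to KK^i(C(X),B_1)\xrightarrow{\phi_*}KK^i(C(X),B_2)\\
\xrightarrow{\rho}KK^{i+1}(C(X),C_\phi)\xrightarrow{e_*}KK^{i+1}(C(X),B_1)\to\cdots
\end{multline}

\begin{define}[\cite{Dee,DeeMap}]
For a pair $(Y,Z)$, let $K^0(Y,Z;\phi)$ be the $K_0$-group of
$$C_0(Y,Z;\phi)=\{(k,g)\in C_0(Y,B_2)\oplus C_0(Z,B_1)\mid k|_Z=\phi\circ g\}.$$
The image of $\xi\in K^0(Y,Z;\phi)$ in $K^0(Z;B_1)$ is denoted by $\xi_Z$.
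\end{define}

For compact $Y$, this is the Grothendieck group of $B_2$-module bundles on $Y$ with a reduction to $B_1$ over $Z$, by Milnor patching \cite[Section 2]{Mil}. Classes can be pulled back along proper maps of pairs, extended by zero from $(U,U\cap Z)$ for open $U\subseteq Y$, and multiplied by ordinary $K$-theory classes. Directly from the definitions,
\begin{equation}\label{eq:half}
C_0(Y\times[0,1),Y\times\{0\};\phi)=C_0(Y)\otimes C_\phi .
\end{equation}
Thus, for compact $M$, each $\zeta\in K^0(M;C_\phi)$ extends by zero to a class
$$\hat\zeta\in K^0(M\times I,M\times\partial I;\phi).$$

In \cite{Dee}, elements of $K^0(M;C_\phi)$ are written as Karoubi triples $(E,F,\varphi)$. Here $E$ and $F$ are $B_1$-module bundles and $\varphi:E\otimes_\phi B_2\to F\otimes_\phi B_2$ is an isomorphism. Let $\xi(E,F,\varphi)\in K^0(M\times I,M\times\partial I;\phi)$ be the class of $\pr^*(E\otimes_\phi B_2)$, reduced to $E$ at $0$ by the identity and to $F$ at $1$ by $\varphi$. The standard identification \cite[Section 2.3]{AAS}, with our choice of endpoint for the cone, sends the triple to the unique $\zeta$ with
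\begin{equation}\label{eq:karoubi}
\hat\zeta=\xi(E,F,\varphi)-\xi(F,F,\id).
\end{equation}

\subsection{The extension}
For a pair $(Y,Z)$, let
\begin{multline*}
\mathcal E(Y,Z)=\{(h,g)\in C_0(Y\times I,B_2)\oplus C_0(Y,B_1)\mid\\
h(y,t)=\phi(g(y))\text{ whenever }t=0\text{ or }y\in Z\}.
\end{multline*}
The homomorphism $(h,g)\mapsto(h(\cdot,1),g|_Z)$ maps $\mathcal E(Y,Z)$ onto $C_0(Y,Z;\phi)$. Indeed, to lift $(k,g)$, extend $g$ to $Y$ and put $h(y,t)=(1-t)\phi(g(y))+tk(y)$. The kernel consists of the elements that vanish over $Z$ and at $t=1$. We therefore have an extension
\begin{equation}\label{eq:ext}
0\to C_0(Y\setminus Z)\otimes C_\phi\to\mathcal E(Y,Z)\to C_0(Y,Z;\phi)\to0 .
\end{equation}

\begin{define}
Let $\partial_\phi:K^0(Y,Z;\phi)\to K^1(Y\setminus Z;C_\phi)$ be the boundary map of \eqref{eq:ext}.
\end{define}

\begin{lemma}\label{lem:ext}
The map $\partial_\phi$ has the following properties.
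\begin{enumerate}
\item It commutes with extension by zero and with pullback along proper maps $u:(Y',Z')\to(Y,Z)$ such that $Z'=u^{-1}(Z)$. For compact $Y$ it is $K^0(Y)$-linear.
\item It vanishes on the image of $K^0(Y;B_1)$.
\item $e_*\partial_\phi\xi=d\xi_Z$.
\item If $Z=\emptyset$, then $\partial_\phi=\pm\rho$.
\item For the pair $(M\times[0,1),M\times\{0\})$, we have $\partial_\phi=d$ under the identification \eqref{eq:half}.
\end{enumerate}
\end{lemma}

\begin{proof}
Each item is an instance of the naturality of boundary maps.

(1) Extension by zero, pullback and multiplication by functions on $Y$ are all defined on the three terms of \eqref{eq:ext}, compatibly with the arrows.

(2) The homomorphism $g\mapsto(\phi\circ g,g|_Z)$ from $C_0(Y,B_1)$ lifts to $\mathcal E(Y,Z)$, by taking $h$ independent of $t$.

(3) The homomorphism $(h,g)\mapsto g$ maps \eqref{eq:ext} to the extension
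$$0\to C_0(Y\setminus Z,B_1)\to C_0(Y,B_1)\to C_0(Z,B_1)\to0 .$$

(4) The elements $(h,0)$ form the subextension
$$0\to C_0(Y\times(0,1),B_2)\to C_0(Y\times(0,1],B_2)\to C_0(Y,B_2)\to0,$$
whose boundary map is the Bott isomorphism up to sign.

(5) We suppress the variable in $M$. The map $d$ is the boundary map of
$$0\to C_0((0,1),C_\phi)\to C_0([0,1),C_\phi)\to C_\phi\to0 .$$
An element of the middle algebra is a pair $(h,g)$, where $g\in C_0([0,1),B_1)$ and $h:I^2\to B_2$ satisfies $h(s,0)=\phi(g(s))$ and vanishes when $s=1$ or $t=1$. Define $\theta:I^2\to I^2$ by
$$\theta(s,t)=s\cdot\big(\min(1,2-2t),\,\min(1,2t)\big).$$
Then $\theta(s,0)=(s,0)$, $\theta(0,t)=(0,0)$ and $\theta(s,1)=(0,s)$, and one coordinate of $\theta(1,t)$ equals $1$. Hence $(h,g)\mapsto(h\circ\theta,g)$ maps this extension to \eqref{eq:ext}, and it is the identity on the quotients.

It remains to see that the map on ideals is homotopic to the identity. In the ideal, $h$ vanishes on the arc $\Lambda$ formed by the three sides of $I^2$ other than $t=0$. The map $\theta$ fixes the side $t=0$ pointwise and sends $\Lambda$ into $\Lambda$. It is homotopic to the identity through such maps: first deform it on the arc $\Lambda$, keeping the endpoints fixed, and then extend the homotopy using the convexity of $I^2$.
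\end{proof}

\subsection{Pairing with the Dirac class}\label{sec:dirac}
Let $M$ be a $spin^c$-manifold without boundary, not necessarily compact, with Dirac class $[D_M]\in KK^{\dim M}(C_0(M),\C)$. A continuous map $f:M\to X$ gives a homomorphism $m_f:C(X)\otimes C_0(M)\to C_0(M)$, $a\otimes b\mapsto(a\circ f)b$. For $x\in K^i(M;A)$, put
$$\langle M,x,f\rangle=x\otimes_{C_0(M)}m_f^*[D_M]\in KK^{i+\dim M}(C(X),A).$$
This expression is natural in $X$ and $A$, and hence commutes with $\rho$ up to sign. It is additive in $x$ and under disjoint union, and it changes sign when the $spin^c$-structure is reversed. We use four standard facts, none of which involves geometric $K$-homology.

\begin{enumerate}
\item[(D1)] \emph{Locality.} If $x$ is the extension by zero of a class $x'$ on an open set $U\subseteq M$, then $\langle M,x,f\rangle=\langle U,x',f|_U\rangle$. This holds because $[D_M]$ restricts to $[D_U]$ \cite[Section 10.8]{HR}.
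\item[(D2)] \emph{Thom isomorphism.} If $\pi:V\to M$ is a $spin^c$-vector bundle of even rank with Thom class $u_V$, then $\langle V,\pi^*x\cdot u_V,f\circ\pi\rangle=\langle M,x,f\rangle$. This holds because the Thom element of $KK(C_0(M),C_0(V))$ is $C_0(M)$-linear and its product with $[D_V]$ is $[D_M]$ \cite[Section 2]{CS}.
\item[(D3)] \emph{Boundary formula.} If $Y$ is a $spin^c$-manifold with boundary, not necessarily compact, $f:Y\to X$ is continuous and $x\in K^i(\partial Y;A)$, then $\langle\inte Y,dx,f\rangle=\pm\langle\partial Y,x,f\rangle$. This holds because the boundary of $[D_{\inte Y}]$ is $[D_{\partial Y}]$ \cite[Section 11.2]{HR}.
\item[(D4)] \emph{Poincar\'e duality.} For a closed $spin^c$-manifold $N$, the map $\zeta\mapsto\langle N,\zeta,\id\rangle$ is an isomorphism $K^0(N;A)\to KK^{\dim N}(C(N),A)$ \cite[Section 4]{Kas}. The classes implementing the duality do not involve $A$, so $A$ need not be separable.
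\end{enumerate}

\section{The two models for $KK(C(X),C_\phi)$}\label{sec:models}

\subsection{Cycles and relations}
We recall the definitions of \cite{Dee}, where, as here, cycles carry $K$-theory classes and are taken up to isomorphism.

\begin{define}
An \emph{$A$-cycle} over $X$ is a triple $(M,\zeta,f)$, where
\begin{enumerate}
\item $M$ is a closed $spin^c$-manifold;
\item $\zeta\in K^0(M;A)$;
\item $f:M\to X$ is continuous.
\end{enumerate}
An \emph{$A$-bordism} is the same data on a compact $spin^c$-manifold with boundary. Its boundary is the cycle obtained by restriction.
\end{define}

\begin{define}
A \emph{$\phi$-cycle} over $X$ is a triple $(W,\xi,f)$, where
\begin{enumerate}
\item $W$ is a compact $spin^c$-manifold with possibly empty boundary;
\item $\xi\in K^0(W,\partial W;\phi)$;
\item $f:W\to X$ is continuous.
\end{enumerate}
A \emph{$\phi$-bordism} consists of a compact $spin^c$-manifold $Q$, a compact codimension zero submanifold $W\subseteq\partial Q$, a continuous map $F:Q\to X$ and a class $\eta\in K^0(Q,R;\phi)$, where $R=\partial Q\setminus\inte W$. Its boundary is $(W,\eta|_W,F|_W)$.
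\end{define}

Two cycles of the same kind are \emph{bordant} if the disjoint union of one with the opposite of the other is a boundary. The cylinder $W\times I$ shows that replacing $f$ by a homotopic map gives a bordant cycle.

\begin{define}
Let $(W,\xi,f)$ be a cycle of either kind and $V\to W$ a Euclidean $spin^c$-vector bundle of even rank. Let $\pi:W^V\to W$ be the unit sphere bundle of $V\oplus\R$. Identify $V$ radially with its open unit ball bundle $V_{<1}$, and identify $V_{<1}$ with the open northern hemisphere bundle by vertical projection. We give $W^V$ its $spin^c$-structure as the boundary of the ball bundle, normalized so that these identifications preserve $spin^c$-structures. Let $\beta_V\in K^0(W^V)$ be the extension by zero of $u_V$. The \emph{modification} of the cycle by $V$ is $(W^V,\pi^*\xi\cdot\beta_V,f\circ\pi)$.
\end{define}

\begin{define}
Let $K_*(X;A)$ and $K_*(X;\phi)$ be the sets of $A$-cycles and $\phi$-cycles modulo the equivalence relation generated by bordism and modification, graded by the parity of the dimension. Put $\bar K_*(X;\phi)=K_*(X;C_\phi)$.
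\end{define}

Until Theorem \ref{thm:iso} we regard these only as graded sets, which depend functorially on $X$. Likewise, the following maps of \cite{Dee} are defined at first only on cycles.

\begin{define}\label{def:maps}
With $[z]\in K^1(S^1)$ the class of the coordinate function, set
\begin{align*}
\phi_*(M,x,f)&=(M,\phi_*x,f)&&\text{for $B_1$-cycles},\\
r(M,x,f)&=(M,x,f),\ \text{viewed as a $\phi$-cycle},&&\text{for $B_2$-cycles},\\
\bar r(M,x,f)&=(M\times S^1,\rho(x\times[z]),f\circ\pr)&&\text{for $B_2$-cycles},\\
\delta(W,\xi,f)&=(\partial W,\xi_{\partial W},f|_{\partial W})&&\text{for $\phi$-cycles},\\
\bar\delta(M,\zeta,f)&=(M,e_*\zeta,f)&&\text{for $C_\phi$-cycles},\\
\mu(M,\zeta,f)&=(M\times I,\hat\zeta,f\circ\pr)&&\text{for $C_\phi$-cycles}.
\end{align*}
Deeley's map $\mu_\phi$ is given by the formula for $\mu$ with $\hat\zeta$ replaced by $\xi(E,F,\varphi)$, where $(E,F,\varphi)$ is any triple representing $\zeta$.
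\end{define}

\subsection{The maps to the analytic theory}

\begin{prop}\label{prop:welldef}
The formulas
$$\alpha(M,\zeta,f)=\langle M,\zeta,f\rangle,\qquad
\lambda(W,\xi,f)=\langle\inte W,\partial_\phi\xi,f\rangle$$
define maps $\alpha:K_*(X;A)\to KK^*(C(X),A)$ and $\lambda:K_*(X;\phi)\to KK^{*+1}(C(X),C_\phi)$. They are natural in $X$, and they send disjoint unions to sums and opposites to negatives.
\end{prop}

\begin{proof}
Only invariance under the two relations needs proof.

Given a $\phi$-bordism, $Y=Q\setminus R$ is a manifold with boundary $\inte W$. By Lemma \ref{lem:ext}(1), the class $x=\partial_\phi(\eta|_W)$ is the restriction to $\partial Y$ of $\partial_\phi\eta\in K^1(Y;C_\phi)$. So $dx=0$, and (D3) shows that $\lambda$ vanishes on the boundary of the bordism.

For a modification, Lemma \ref{lem:ext}(1) gives $\partial_\phi(\pi^*\xi\cdot\beta_V)=\pi^*(\partial_\phi\xi)\cdot\beta_V$. By (D1) and (D2), $\lambda$ is unchanged.

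The proof for $\alpha$ is the same, with $R$ empty and $\partial_\phi$ omitted.
\end{proof}

For $A=C_\phi$, this $\alpha$ is the map of the same name in \cite{Dee}.

\begin{prop}\label{prop:compat}
The following identities hold on cycles:
\begin{gather*}
\lambda\mu_\phi=\lambda\mu=\pm\alpha,\qquad \alpha\phi_*=\phi_*\alpha,\\
\lambda r=\pm\rho\alpha,\qquad \alpha\delta=\pm e_*\lambda,\qquad
\alpha\bar r=\pm\rho\alpha,\qquad \alpha\bar\delta=e_*\alpha .
\end{gather*}
\end{prop}

\begin{proof}
Applying (D3) to $M\times[0,1)$ gives, for $x\in K^0(M;A)$,
\begin{equation}\label{eq:susp}
\langle M\times(0,1),dx,f\circ\pr\rangle=\pm\langle M,x,f\rangle .
\end{equation}
By Lemma \ref{lem:ext}(1) and (5), $\partial_\phi\hat\zeta=d\zeta$. So \eqref{eq:susp} gives $\lambda\mu=\pm\alpha$. The last term of \eqref{eq:karoubi} comes from $K^0(M\times I;B_1)$, so Lemma \ref{lem:ext}(2) gives $\lambda\mu_\phi=\lambda\mu$.

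The identities for $\phi_*$ and $\bar\delta$ are naturality in the coefficient algebra. The identity for $r$ is Lemma \ref{lem:ext}(4), and the one for $\delta$ is Lemma \ref{lem:ext}(3) together with (D3). Finally, $x\times[z]$ is, up to sign, the extension by zero of $dx$ from $M\times(0,1)$ to $M\times S^1$. So (D1) and \eqref{eq:susp} give the identity for $\bar r$.
\end{proof}

\section{Isomorphism with the analytic theory}\label{sec:iso}

\subsection{The bordism}

\begin{lemma}\label{lem:standard}
Let $N$ be a closed $spin^c$-manifold of dimension $n$.
\begin{enumerate}
\item Every $A$-cycle over $N$ of parity $n$ is equivalent to $(N,\zeta,\id)$ for some $\zeta\in K^0(N;A)$.
\item Every $\phi$-cycle over $N$ of parity $n+1$ is equivalent to $\mu(N,\zeta,\id)$ for some $\zeta\in K^0(N;C_\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (2). Let $(W,\xi,f)$ be the cycle; after a homotopy, $f$ is smooth. Put $L=N\times I$ and $L_0=N\times[0,1)$. Let $U$ be the open unit ball in $\R^{2k}$, and let $D$ be the closed ball of radius $2$ in $\R^{2k}\times\R$. Let $S=\partial D$, with open northern hemisphere $S_+$.

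\emph{The manifold.} For large $k$ there is a neat embedding of $W$ in $[0,1)\times U$ \cite[Section 1.4]{Hir}. Together with $f$, it gives a neat embedding $W\to L_0\times U$. The normal bundle $V$ has even rank. Identify $V$ with an open tubular neighbourhood of $W$ in $L_0\times U$, meeting the boundary in $V|_{\partial W}$ \cite[Section 4.6]{Hir}. Give the bundle $V$ a Euclidean metric and the $spin^c$-structure for which this identification preserves $spin^c$-structures.

The closed unit ball bundle of $V\oplus\R$ is now a subset of $L\times\inte D$. Put
$$Q=(L\times D)\setminus\{(v,t)\in V\times\R\mid |v|^2+t^2<1\}.$$
The boundary of $Q$ consists of $R=Q\cap(\partial L\times D)$ and two disjoint faces, each meeting $R$ in its own boundary. Since $Q$ is the region between two nested ball bundles, the outer face is $L\times S$ and the inner face is $-W^V$, as $spin^c$-manifolds. Straighten the angles along $\partial R$, and let $F:Q\to N$ be the projection.

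\emph{The class.} Consider the open subset
$$O=\{(v,t)\in Q\mid v\in V_{<1},\ t>0\}$$
of $Q$, and the map $p:O\to V_{<1}$, $p(v,t)=v$. No point of $Q$ over $V_{<1}$ has $t=0$. So the preimage under $p$ of a compact set is closed in $Q$, and $p$ is proper. Also $O\cap R=p^{-1}(V_{<1}|_{\partial W})$. We may therefore pull back
$$\pi^*\xi\cdot u_V\in K^0(V_{<1},V_{<1}|_{\partial W};\phi)$$
along $p$ and extend by zero. This gives $\eta\in K^0(Q,R;\phi)$, and hence a $\phi$-bordism between the two faces.

\emph{The inner face.} The set $O$ meets $W^V$ in the open northern hemisphere bundle, so $\eta$ restricts to $\pi^*\xi\cdot\beta_V$. Shrinking $v$ to zero shows that $F|_{W^V}$ is homotopic to $f\circ\pi$. Up to this homotopy and the reversed $spin^c$-structure, the inner face is the modification of $(W,\xi,f)$ by $V$.

\emph{The outer face.} The set $O$ meets $L\times S$ inside $L_0\times S_+$. So here $\eta$ restricts to the extension by zero of a class in
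$$K^0(L_0\times S_+,N\times\{0\}\times S_+;\phi)=K^0(N\times S_+;C_\phi),$$
where we have used \eqref{eq:half}. Since $S_+\cong\R^{2k}$, Bott periodicity writes this class as the product of some $\zeta\in K^0(N;C_\phi)$ with the Bott generator. Thus the outer face is the modification of $\mu(N,\zeta,\id)$ by the trivial bundle of rank $2k$. This proves (2).

For (1), embed the closed manifold in $U$, take $L=L_0=N$, and use $K^0(\,\cdot\,;A)$ throughout. Then $R$ is empty, and the same construction gives an $A$-bordism.
\end{proof}

\subsection{The isomorphisms and the six-term exact sequences}

\begin{theorem}\label{thm:iso}
Let $X$ be a finite CW-complex and $A$ a $\sigma$-unital $C^*$-algebra. Disjoint union makes $K_*(X;A)$ and $K_*(X;\phi)$ abelian groups, and
$$\alpha:K_*(X;A)\to KK^*(C(X),A),\qquad \lambda:K_*(X;\phi)\to KK^{*+1}(C(X),C_\phi)$$
are isomorphisms. In particular, $\alpha:\bar K_*(X;\phi)\to KK^*(C(X),C_\phi)$ is an isomorphism.
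\end{theorem}

\begin{proof}
Fix $n$ modulo two. Let $\gamma$ be either $\alpha$ on cycles of parity $n$ or $\lambda$ on cycles of parity $n+1$. We show that $\gamma$ is bijective.

Suppose first that $X=N$ is a closed $spin^c$-manifold whose dimension has parity $n$. Let $\sigma(\zeta)$ be the class of $(N,\zeta,\id)$ in the first case, and of $\mu(N,\zeta,\id)$ in the second. By Lemma \ref{lem:standard}, $\sigma$ is surjective. By Proposition \ref{prop:compat}, $\gamma\sigma(\zeta)=\pm\langle N,\zeta,\id\rangle$, so $\gamma\sigma$ is bijective by (D4). Hence $\sigma$ is bijective, and so is $\gamma$.

In general, $X$ is a retract of such a manifold. Indeed, $X$ embeds as a neighbourhood retract in a Euclidean space \cite[Corollary A.10]{Hat}, whose dimension we may take to have parity $n$. Choose a compact smooth codimension zero neighbourhood $P$ that retracts onto $X$. Its double $N=\partial(P\times I)$ is a closed $spin^c$-manifold which retracts onto $P$. So there are maps $i:X\to N$ and $q:N\to X$ with $qi=\id$. By naturality, $q_*\gamma^{-1}i_*$ is a two-sided inverse for $\gamma$ over $X$.

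Finally, the bijections $\alpha$ and $\lambda$ send disjoint unions to sums and opposites to negatives. So these operations descend to equivalence classes and define group structures, for which $\alpha$ and $\lambda$ are isomorphisms.
\end{proof}

\begin{theorem}\label{thm:seq}
Let $X$ be a finite CW-complex. The maps of Definition \ref{def:maps} induce group homomorphisms, and
$$\mu_\phi=\mu:\bar K_*(X;\phi)\to K_{*+1}(X;\phi)$$
is an isomorphism. Moreover, the sequences
$$\begin{CD}
K_0(X;B_1) @>\phi_*>> K_0(X;B_2) @>r>> K_0(X;\phi)\\
@A\delta AA @. @VV\delta V\\
K_1(X;\phi) @<r<< K_1(X;B_2) @<\phi_*<< K_1(X;B_1)
\end{CD}$$
and
$$\begin{CD}
K_0(X;B_1) @>\phi_*>> K_0(X;B_2) @>\bar r>> \bar K_1(X;\phi)\\
@A\bar\delta AA @. @VV\bar\delta V\\
\bar K_0(X;\phi) @<\bar r<< K_1(X;B_2) @<\phi_*<< K_1(X;B_1)
\end{CD}$$
are exact.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:compat} and Theorem \ref{thm:iso}, the class of $\mu(c)$, and also that of $\mu_\phi(c)$, is $\pm\lambda^{-1}\alpha(c)$ for every cycle $c$. So $\mu$ and $\mu_\phi$ induce the same well-defined isomorphism. In the same way, the other five maps are well defined, and $\alpha$ and $\lambda$ identify them up to sign with $\phi_*$, $\rho$ or $e_*$. Both sequences are therefore the exact sequence \eqref{eq:cone}, up to signs.
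\end{proof}

\begin{remark}
Since $\alpha$ and $\lambda$ are additive in the $K$-theory class, the direct sum/disjoint union relation holds in both models. As usual (see \cite[Section 2]{BOOSW}), one may then describe $K_*(X;B_i)$ by module bundles instead of $K$-theory classes.
\end{remark}

\section{Coefficients in $\rz$}\label{sec:rz}

Let $\phi$ be the unital inclusion of $\C$ in a ${\rm II}_1$-factor. Theorem \ref{thm:iso} identifies $K_*(X;\phi)$ with $KK^{*+1}(C(X),C_\phi)$, the analytic $K$-homology of $X$ with coefficients in $\rz$. The sequences of Theorem \ref{thm:seq} become the Bockstein sequence of $\Z\to\R\to\rz$. In particular, $\lambda$ gives an index isomorphism
$$K_0(pt;\phi)\cong K_1(C_\phi)\cong\rz .$$

In \cite[Section 6.2]{Dee}, a class $\zeta\in K^0(X;C_\phi)=K^1(X;\rz)$ is paired with an odd Baum--Douglas cycle $(M,E,f)$. The result is the cycle $\mu_\phi(M,[E]\cdot f^*\zeta)$ over a point.

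\begin{cor}
The index of this cycle is the Kasparov product $\pm\,\zeta\otimes_{C(X)}\alpha(M,[E],f)$. In particular, the geometric pairing $K^1(X;\rz)\times K_1(X)\to K_0(pt;\phi)$ is well defined.
\end{cor}

\begin{proof}
By Proposition \ref{prop:compat}, the index is $\pm([E]\cdot f^*\zeta)\otimes_{C(M)}[D_M]$. Since $[E]\cdot f^*\zeta=(m_f)_*(\zeta\times[E])$, associativity of the Kasparov product gives the formula. The second claim follows because $\lambda$ is injective.
\end{proof}

When $\zeta$ is the class of a flat unitary bundle, this Kasparov product is expressed in \cite{AAS} as a difference of reduced $\eta$-invariants. The comparison with Lott's formula \cite{Lot} in \cite[Section 6.3]{Dee} is a separate application of the model, which we do not reprove.

\begin{thebibliography}{99}

\bibitem{AAS} P. Antonini, S. Azzali and G. Skandalis, \emph{Flat bundles, von Neumann algebras and $K$-theory with $\rz$-coefficients}, J. K-Theory 13 (2014), 275--303.

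\bibitem{BD} P. Baum and R. G. Douglas, \emph{$K$-homology and index theory}, Proc. Sympos. Pure Math. 38, Part 1, Amer. Math. Soc., 1982, 117--173.

\bibitem{BOOSW} P. Baum, H. Oyono-Oyono, T. Schick and M. Walter, \emph{Equivariant geometric $K$-homology for compact Lie group actions}, Abh. Math. Semin. Univ. Hambg. 80 (2010), 149--173.

\bibitem{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.

\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

\bibitem{Dee} R. J. Deeley, \emph{$\rz$-valued index theory via geometric $K$-homology}, arXiv:1206.5662.

\bibitem{DeeMap} R. J. Deeley, \emph{Analytic and topological index maps with values in the $K$-theory of mapping cones}, arXiv:1302.4296.

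\bibitem{DG} R. J. Deeley and M. Goffeng, \emph{Relative geometric assembly and mapping cones, Part I: The geometric model and applications}, arXiv:1507.01735.

\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{HR} N. Higson and J. Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000.

\bibitem{Hir} M. W. Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{Jak} M. Jakob, \emph{A bordism-type description of homology}, Manuscripta Math. 96 (1998), 67--80.

\bibitem{Kas} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.

\bibitem{Kub} Y. Kubota, \emph{The relative Mishchenko--Fomenko higher index and almost flat bundles I: The relative Mishchenko--Fomenko index}, J. Noncommut. Geom. 14 (2020); arXiv:1807.03181.

\bibitem{Lot} J. Lott, \emph{$\rz$ index theory}, Comm. Anal. Geom. 2 (1994), 279--311.

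\bibitem{Mil} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton University Press, 1971.

\bibitem{Rav} J. Raven, \emph{An equivariant bivariant Chern character}, Ph.D. thesis, Pennsylvania State University, 2004.

\bibitem{Wal} M. Walter, \emph{Equivariant geometric $K$-homology with coefficients}, Diplomarbeit, Universit\"at G\"ottingen, 2010.

\end{thebibliography}
\end{document}
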